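\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\bL{{\mathbb L}}
\def\bU{{\mathbb U}}
\def\Gm{{\mathbb G}_m}
\def\A{{\mathbb A}}
\def\F{{\mathbb F}}
\def\bP{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cG{{\mathcal G}}
\def\cJ{{\mathcal J}}
\def\cM{{\mathcal M}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cV{{\mathcal V}}
\def\sA{{\mathsf A}}
\def\sC{{\mathsf C}}
\def\sE{{\mathsf E}}
\def\sI{{\mathsf I}}
\def\sK{{\mathsf K}}
\def\sO{{\mathsf O}}
\def\sS{{\mathsf S}}
\def\sT{{\mathsf T}}
\def\sW{{\mathsf W}}
\def\sX{{\mathsf X}}
\def\sY{{\mathsf Y}}
\def\fh{{\mathfrak h}}
\def\LG{{\rm LG}}
\def\SL{{\rm SL}}
\def\Sym{{\rm Sym}}
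\def\red{{\rm red}}
\def\res{{\rm res}}
\def\sm{\smallsetminus}

\title{Universal deletion-contraction relations for Feynman motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the deletion-contraction formula of Aluffi and Marcolli for the
Grothendieck classes of graph hypersurface complements from one edge to any
number of edges. The complement of any intersection of hypersurfaces of minors
has a class which is a linear combination, independent of the graph, of the
classes of local modifications of the graph. The same holds for every homogeneous
condition on the electrical response of a graph at a set of marked vertices.
The inserted graphs can be chosen planar and of valence at most three. We
determine exactly which polynomials in the Lefschetz motive have to be
inverted, with and without planarity. We also show that the recursion for
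multiple edges does not extend to subgraphs attached at three vertices.
\end{abstract}

\maketitle

\section{Introduction}

The parametric form of a Feynman integral attaches to a graph $\Gamma$ with $n$
edges a hypersurface $\widehat X_\Gamma\subset\A^n$. Much of what is known about
the motives of perturbative quantum field theory comes from the study of the
{\em motivic Feynman rule} $\bU(\Gamma)=[\A^n\sm\widehat X_\Gamma]$, with values in
the Grothendieck ring of varieties. For graphs of vertex-width at most three this
class is a polynomial in the Lefschetz motive $\bL$, by a theorem of Brown and
Schnetz \cite{BS}. In the other direction, Belkale and Brosnan \cite{BB} proved
that these classes span the Grothendieck ring once all the polynomials
$\bL^m-\bL$, $m>1$, are inverted, and \cite{BS} contains a planar graph of valence
at most four whose class is not a polynomial in $\bL$.

The basic relation between the classes of different graphs is the
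deletion--contraction formula of Aluffi and Marcolli (\cite{AM}, Theorem~3.8; it
is implicit in \cite{St} and \cite{BEK}). For an edge $e$ which is neither a bridge
nor a looping edge, it can be written as
\begin{equation}\label{AMformula}
[\A^{n-1}\sm(\widehat X_{\Gamma\sm e}\cap\widehat X_{\Gamma/e})]
=\bL^{-1}\,\bU(\Gamma)+\bL^{-1}\,\bU(\Gamma\sm e).
\end{equation}
The left-hand side is not attached to a graph, and the formula expresses it
through classes that are. This is how the intersection is eliminated in \cite{AM},
to give closed recursions for multiple edges and chains of polygons. A version for
Chern classes, again for one edge, is proved in \cite{Al} under transversality
hypotheses. When several edges are deleted and contracted, one meets intersections
of many hypersurfaces. Some of these are analyzed in \cite{BS}, but we know of no
general analog of \eqref{AMformula} for them.

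In this paper we show that such an analog always exists. We begin in
\S\ref{NetSec} by viewing a graph with $k$ marked vertices as a family of
electrical networks, and hence as a class in the Grothendieck group of varieties
over a Lagrangian Grassmannian $\LG_k$. Formula \eqref{AMformula} is a statement
about $\LG_2=\bP^1$.

In \S\ref{OpSec} we derive new closed relations, with no intersection term. One
of them removes a crossing of two edges, and two others lower the valence of a
vertex. Together they give our first main result, Theorem~\ref{planarthm}: in the
computation of $\bU$, any subgraph can be replaced by a linear combination of
plane graphs of valence at most three, which does not depend on the rest of the
graph.

Our second main result, Theorem~\ref{mainthm} in \S\ref{UnivSec}, is the general
deletion--contraction relation. For $r$ edges it takes the following form
(Corollary~\ref{edgescor}). Let $\cS$ be any nonempty collection of the $2^r$
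ways of deleting a subset $S$ of these edges and contracting its complement $S^c$.
Then
\begin{equation}\label{introformula}
\Big[\A^{n-r}\sm\bigcap_{S\in\cS}\widehat X_{\Gamma\sm S/S^c}\Big]
=\sum_a c_a\,\bU(\Gamma[H_a]),
\end{equation}
where $\Gamma[H_a]$ is obtained by putting a graph $H_a$ in place of the $r$ edges.
The graphs $H_a$ and the coefficients $c_a$ depend only on $r$ and $\cS$. The
coefficients lie in the first of the two rings
\[
R_0=\Z[\bL,\bL^{-1},(\bL-1)^{-1}],\qquad R=R_0[(\bL-2)^{-1}].
\]
With coefficients in the second, the $H_a$ can be taken planar and of valence at
most three. The theorem applies not only to intersections, but to every scheme
over $\LG_k$ compatible with scaling, and conversely every local modification of
$\Gamma$ gives a term of this kind. The case $k=1$, where $\LG_k$ is a point, says
that planar graphs of valence at most three span the Grothendieck ring over $R$.

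In \S\ref{SharpSec} we show that neither $R_0$ nor $R$ can be replaced in
Theorem~\ref{mainthm} by a smaller localization of $\Z[\bL]$. We also show that
the existence of a recursion under multiplication, found in \cite{AM} for edges,
persists for all subgraphs attached at two vertices and fails for three.

Several of the tools we use come from earlier work. For networks as Lagrangian
subspaces see \cite{BF}, \cite{Je}, \cite{CGS}, \cite{BGKT}, and for the symplectic
action of adjoining edges see \cite{LP}. It is known that a crossing can be
simulated by a planar network with specially chosen signed conductances \cite{MS}.
Here no such choice is possible, since every edge variable ranges over the whole
affine line, and all unwanted values have to cancel. The use of an auxiliary
vertex to detect degeneracy, and the encoding of equations by elementary
additions and multiplications, follow ideas of \cite{BB}, the latter going back to
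von Staudt and Mn\"ev. We do not use the theorem of \cite{BB} itself.

\section{Graph hypersurfaces and electrical networks}\label{NetSec}

\subsection{Classes of families}

Schemes are separated and of finite type over $\Z$. We write $K_0(\cV_S)$ for the
Grothendieck group of schemes over $S$, and set
$\cM(S)=K_0(\cV_S)\otimes_{\Z[\bL]}R_0$. A scheme over $S$ is called a {\em family}
of points of $S$, and is denoted by the same symbol as its class. By spreading out
from generic points and Noetherian induction, a class over $S$ vanishes if its
restriction to the residue field of every point of $S$ vanishes. We may therefore
check identities with the parameters in an arbitrary field, by computing classes
of fibers.

The polynomial of a graph is $\Psi_\Gamma=\sum_T\prod_{e\notin T}t_e$, the sum being
over spanning trees, and $\widehat X_\Gamma$ is its zero locus. As in \cite{BB} and
\cite{BS}, this gives $\bU(\Gamma)=0$ if $\Gamma$ is disconnected. For connected
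graphs it agrees with \cite{AM}.

For linear forms $l,l'$ we write $l^2=l\otimes l$ and
$l\odot l'=l\otimes l'+l'\otimes l$. These are symmetric bilinear forms, and all our
computations are valid in characteristic two.

\subsection{Boxes and networks}

For $k\ge1$, let $V_k$ be the space of pairs $(v,i)$, where $v=(v_1,\dots,v_k)$ is
a vector of {\em potentials}, taken modulo constants, and $i=(i_1,\dots,i_k)$ is a
vector of {\em currents} with sum zero. It carries the symplectic form
$\omega=v\cdot i'-v'\cdot i$. A {\em box} with $k$ terminals is a Lagrangian
subspace $\Lambda\subset V_k$, that is, a point of the Lagrangian Grassmannian
$\LG_k$. A box is determined by the space of currents that occur in it, together
with the symmetric {\em resistance form} $\rho(i,i')=v\cdot i'$ on that space.
Dually, it is determined by a space of potentials with a symmetric
{\em conductance form}. The group $\Gm$ acts on $\LG_k$ by scaling the currents.
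A family $Y\to\LG_k$ is {\em homogeneous} if the map is equivariant for some action
of $\Gm$ on $Y$.

A {\em network} consists of a finite set of nodes, $k\ge1$ of which are numbered
as terminals, and of finitely many boxes, each terminal of a box being attached to
a node. The other nodes are called inner. A {\em state} consists of potentials at
the nodes, modulo constants, of currents entering the boxes, and of external
currents entering the $k$ terminals. The potentials and currents of each box must
lie in its Lagrangian, and the currents must balance at each node. A state has a
boundary value in $V_k$. The network is {\em regular} if only the zero state has
boundary value zero.

\begin{lem}\label{netlem}
The boundary values of a regular network form a box, called its response.
A network containing a subnetwork is regular if and only if the subnetwork is
regular and so is the network in which it is replaced by its response. This
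replacement does not change the response.
\end{lem}

\proof
With $N$ nodes, and boxes having $k_b$ terminals, there are
$(N-1)+\sum(k_b-1)+(k-1)$ unknowns and at most $\sum(k_b-1)+(N-1)$ independent
equations. Thus the states form a space of dimension at least $k-1$. By the
balance of currents, $\omega$ on the boundary is the sum of the forms $\omega$ of
the boxes, so the boundary values are isotropic. This proves the first claim.
A state of a subnetwork with boundary value zero extends by zero to the whole
network. If there is no such nonzero state, the states of the subnetwork are
identified with their boundary values, and the rest follows.
\endproof

When the boxes vary in families, regularity is an open condition and the response
is a morphism on the regular locus. We define the {\em value} of the network to be
the class of this locus in $\cM(\LG_k)$. It is multilinear in the classes of the
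families, and it is compatible with substitution by Lemma~\ref{netlem}.

Responses can be computed from resistance forms. Call {\em flow} a balanced
system of currents lying in the current space of each box, and let $\rho$ be the
sum of the resistance forms. Eliminating the inner potentials, one sees that a
flow $f$ and terminal potentials $v$ belong to a state exactly when
$\rho(f,f')=v\cdot i(f')$ for all flows $f'$. Suppose that $f$ and $v$ determine the
inner potentials, and that flows are parametrized by their external currents and
one circulating current $w$, with
\begin{equation}\label{elim}
\rho=\rho_0+w\odot l+T\,w^2 .
\end{equation}
If $T\ne0$, the response has resistance form $\rho_0-l^2/T$. If $T=0$ and $l\ne0$,
it has current space $\{l=0\}$ and resistance form $\rho_0$. If $T=0$ and $l=0$, the
network is not regular.

\subsection{Graphs as networks}

An edge is the family $\sE$ of boxes $v_1-v_2=t\,i_1$, with $t\in\A^1$. We write
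$\sW$ for the wire $t=0$, and $\sO$ for the open circuit $i_1=0$. A graph $\Gamma$
with $k$ distinct numbered vertices as terminals is then a family of networks. We
denote by $\Gamma^\circ\subset\A^n$ its regular locus, and by
\[
\mu(\Gamma)=[\Gamma^\circ\to\LG_k]
\]
its value. This is a homogeneous family. We let $\cG_k\subset\cM(\LG_k)$ be the
$R_0$-span of these classes, and we often omit the index $k$. Any network of
classes in $\cG$ has its value in $\cG$.

For $k=1$ the equations for a state form a square system with determinant
$\pm\Psi_\Gamma$, by the matrix-tree theorem (see \cite{BS}, \S2.1). Hence
$\mu(\Gamma)=\bU(\Gamma)$ in this case. For two families over $\LG_k$, let
$\langle Y,Y'\rangle$ be the class of the locus in $Y\times Y'$ where
$\Lambda\cap\overline{\Lambda'}=0$, the bar denoting reversal of the currents.
If $\Gamma\cup H$ is obtained by identifying the terminals of two graphs, then
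Lemma~\ref{netlem} gives
\begin{equation}\label{gluing}
\bU(\Gamma\cup H)=\langle\mu(\Gamma),\mu(H)\rangle .
\end{equation}

Two edges in series have value $\bL\,\sE$. Two parallel edges have resistance
$t_1t_2/(t_1+t_2)\in\bP^1$, for $(t_1,t_2)\ne0$. The fibers over $0$, over $\infty$,
and over any other point have classes $2(\bL-1)$, $\bL-1$, and $\bL-2$, so the value
is
\begin{equation}\label{doubling}
(\bL-2)\,\sE+(\bL-1)\,\sO+\bL\,\sW .
\end{equation}
This is the doubling formula of \cite{AM}. It shows that $\sW$ is an
$R_0$-combination of the graphs with zero, one, and two parallel edges.

\subsection{Planar networks and duality}\label{DualSec}

A network is {\em planar} if it is drawn without crossings in a disc, with its
terminals in cyclic order on the boundary, and with the terminals of each box in
cyclic order (in either direction) around that box. A graph with terminals drawn in
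this way is a {\em plane graph}. By adding boxes $\sO$ we may assume that the
drawing is connected. The balance of currents then says that the currents are the
differences of a function $h$ on the faces, unique up to a constant.

In particular we write $i_a=h_a-h_{a-1}$ in $V_k$, with indices modulo $k$. The
{\em dual} $\Lambda^*$ of a box is its image under
\begin{equation}\label{dual}
v^*_a=h_a,\qquad i^*_a=v_a-v_{a+1}.
\end{equation}
This map changes the sign of $\omega$, and its square is a rotation of the
terminals up to sign. A state of a planar network is a pair $(v,h)$ of functions on
the nodes and on the faces, subject to the condition of each box. Exchanging nodes
with faces, and boxes with their duals, gives a planar network with the same
states. Its value is therefore the dual of the original value. Since
$\sE^*=\sE-\sW+\sO$ and $\sO^*=\sW$, the $R_0$-span of plane graphs is stable under
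duality.

We record the response of a polygon whose vertices are its terminals. Here
$\rho=\sum t_a(w-h_a)^2$, and \eqref{elim} applies with $T=\sum t_a$. The polygon is
regular for $t\ne0$, with resistance form
\begin{equation}\label{polygon}
\begin{cases}
\ T^{-1}\sum_{a<b}t_at_b\,(h_a-h_b)^2 & \text{if } T\ne0,\\[1mm]
\ \sum t_ah_a^2\ \text{ on the hyperplane }\ \sum t_ah_a=0 & \text{if } T=0.
\end{cases}
\end{equation}
In the second case, each hyperplane of currents determines $t$ up to a scalar.

\section{Operations on graphs}\label{OpSec}

We call a network {\em trivalent} if its inner nodes have valence at most three
and its terminals have valence at most one. We denote by
$\cT\subset\cM(\LG)\otimes R$ the $R$-span of the trivalent plane graphs.
A trivalent planar network of classes in $\cT$ has its value in $\cT$.

\subsection{Splitting currents}

For a nonzero current vector $c$, let $\langle c\rangle$ be the affine line of all
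boxes whose current space is spanned by $c$. We consider three families:
\begin{itemize}
\item $\sX$ is the union of all the $\langle c\rangle$ with three terminals,
$c\in\bP^1$;
\item $\sK$ is the union of the $\langle x,-x,1,-1\rangle$, for $x\in\Gm$;
\item $\sC\cong\A^3$ consists of all boxes with current space $\{(I,-I,I',-I')\}$.
\end{itemize}
Thus $\sC$ is a pair of disjoint edges with an arbitrary mutual resistance. We
write $\sI$ for the same pair of edges with no mutual resistance, and $\sY$ for the
star with three edges. A {\em leg} is an edge added in series with a terminal.

\begin{lem}\label{XKC}
\begin{enumerate}
\item $\sX$ is an $R_0$-combination of trivalent plane graphs.
\item $\sK\in\cT$.
\item $\sC$ is an $R_0$-combination of trivalent planar networks made of $\sE$ and
$\sK$. In particular, $\sC\in\cT$.
\end{enumerate}
\end{lem}

\proof
(1) Apply \eqref{polygon} to a triangle with three legs. For $T\ne0$ the resistance
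form of the triangle is absorbed by translating the resistances of the legs. For
$T=0$ the currents lie on a line, on which the legs give an arbitrary resistance.
The value is therefore $\bL^2(\bL-1)(\sY+\sX)$.

(2) When a coordinate of $c\in\bP^1$ vanishes, $\langle c\rangle$ is an edge together
with an isolated terminal. Hence (1) also holds for the union of the
$\langle-1,\xi,1-\xi\rangle$ with $\xi$ in $\A^1$, in $\Gm$, or in $\Gm\sm\{1\}$.
Attaching such a family to a terminal of $\langle c\rangle$ with $c_a\ne0$
{\em splits} the entry $c_a$ into $\xi c_a$ and $(1-\xi)c_a$. The two resistances add,
which gives a factor $\bL$. Attaching $\sY$ to two adjacent terminals {\em merges}
the two entries into their sum, with a factor $\bL^3$, provided that the resulting
vector is nonzero. These networks are regular for all values of the parameters.

Start from $\sE=\langle1,-1\rangle$ and split it into $\langle w,1-w,-1\rangle$, with
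$w\ne0,1$. Split $w$ into $x$ and $w-x$, with $x\in\Gm$. Split $1-w$ into $y-w$ and
$1-y$, with $y\in\A^1$. Finally merge $w-x$ with $y-w$. The result does not depend on
$w$, so up to a power of $\bL$ it is $\bL-2$ times the family
\[
\langle x,\,y-x,\,1-y,\,-1\rangle,\qquad x\in\Gm,\ y\in\A^1 .
\]
The part with $y\ne0$ is also obtained directly, by splitting $1$ into $y$ and
$1-y$, and then $y$ into $x$ and $y-x$. The remaining part $y=0$ is $\sK$.

(3) Join the terminals $1,2$ of $\sK$ by an edge $t_1$ and the terminals $3,4$ by an
edge $t_2$, and then add four legs. Apart from the legs, the resistance form on
flows is
\[
t_0w^2+t_1(I-xw)^2+t_2(I'-w)^2 .
\]
In \eqref{elim} we have $l=-(xt_1I+t_2I')$, and we may use $T$ as a parameter in
place of $t_0$. If $T\ne0$, the mutual resistance is $-xt_1t_2/T$, while the legs make
the coefficients of $I^2$ and $I'^2$ arbitrary. This contributes
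$\bL^2(\bL-1)^3(\sC-\sI)$ for $t_1t_2\ne0$, and a multiple of $\sI$ for $t_1t_2=0$.
If $T=0$, we get a multiple of $\sK$ for $t_1t_2\ne0$, and multiples of single edges
otherwise. All these multiples have coefficients in $\Z[\bL]$, and we can solve for
$\sC$.
\endproof

In order to keep track of the factor $\bL-2$, we let $\cP$ be the $R_0$-span of the
planar networks made of $\sE$, $\sK$, and $\sK^*$. It is stable under planar network
operations and under duality, and it contains $\sW$, $\sX$, and $\sC$. By
Lemma~\ref{XKC} and \S\ref{DualSec}, {\em every element of $\cP$ is an
$R$-combination of plane graphs.}

\subsection{Transfer matrices}

For terminals named $b,c,o$, set
\[
x_{\rm in}=(v_b-v_o,\ i_b),\qquad x_{\rm out}=(v_c-v_o,\ -i_c),
\]
viewed as column vectors. A matrix $g\in\SL_2$ defines three boxes, through the
equation $x_{\rm in}=g\,x_{\rm out}$.
\begin{itemize}
\item The {\em plain} box has terminals $(b,c,o)$.
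\item The {\em transverse} box has terminals $(o,b,o',c)$, with $o'$ joined to $o$ by
a wire.
\item The {\em isolated} box has terminals $(o,b,c,o')$, with $i_o=-i_b$ and
$i_{o'}=-i_c$, and with $v_{o'}$ in place of $v_o$ in $x_{\rm out}$.
\end{itemize}
Attaching a plain box at $(b,o)$ or at $(c,o)$ to a plain or transverse box is a
planar operation. It is always regular, and it multiplies $g$ on the left or on
the right. By \eqref{dual}, the dual of the transverse box of $g$ is the isolated box
of the conjugate of $g$ by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

In the convolution algebra $\cM(\SL_2)$, let $G$ be the class of the whole group,
$B^\pm$ those of the upper and lower triangular subgroups, and $U^\pm$ those of their
unipotent radicals. Then
\begin{equation}\label{SL2}
U^\pm U^\mp U^\pm=G-B^\pm+\bL\,U^\pm,\qquad
U^\pm B^\mp U^\pm=(\bL-1)\,G+B^\pm .
\end{equation}
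Indeed, in the first product the locus where the middle factor is not the identity
maps isomorphically onto $\SL_2\sm B^\pm$. The second identity follows on
multiplying the first by the diagonal torus.

\begin{lem}\label{ideals}
Let $\cA$ be the $R_0$-algebra generated by $U^+$, $U^-$, and $B^+$. It contains $G$
and $B^-$, and the plain boxes of its elements lie in $\cG\cap\cP$. The elements
$U^+$ and $U^-$ generate the same two-sided ideal of $\cA$, and so do $B^+$ and $B^-$.
\end{lem}

\proof
The first claim follows from \eqref{SL2}. The plain box of $U^+$ is an edge $bc$.
That of $U^-$ is a wire $bc$ joined to $o$ by $\sE^*$. That of $B^+$ is $\sX$ minus
the two edges $i_b=0$ and $i_c=0$. This proves the second claim. The last one
follows from \eqref{SL2} and the identities $GU^\pm=\bL G$, $B^\pm U^\pm=\bL B^\pm$, and
$GB^\pm=\bL(\bL-1)G$.
\endproof

The family $\sK$ is the isolated box of $B^+$, so $\sK^*$ is, up to rotation, the
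transverse box of $B^-$. By Lemma~\ref{ideals}, the transverse box of $B^+$ lies in
$\cP$ as well.

The class $G-U^+B^-\in\cA$ is that of the locus $g_{22}=0$. Writing $z=v_c-v_o$ and
$z'=v_b-v_o$, its plain boxes have the conductance forms
\begin{equation}\label{Pbox}
\gamma\,z^2+\eta\;z\odot z',
\end{equation}
with $\eta=g_{21}\in\Gm$ and $\gamma=-g_{11}g_{21}\in\A^1$. The case $\eta=0$ is
$\sE^*$. Thus the family \eqref{Pbox}, with $(\gamma,\eta)\in\A^2$, lies in $\cG$.

\begin{lem}\label{PinG}
$\cP\subset\cG$.
\end{lem}

\proof
The family $\sK^*$ is a plain box of $B^-$ with a wire attached, so it lies in $\cG$.
For $\sK$, take four terminals and an inner node with potential $v_1+z$. Three
copies of \eqref{Pbox} give $\bL^2$ times the family of conductance forms
$\gamma z^2+z\odot(c\cdot v)$, where $\gamma\in\A^1$ and $c$ is an arbitrary current
vector. The states satisfy $i=zc$ and $\gamma z+c\cdot v=0$. For $c=0$ we obtain a
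multiple of the graph with no edges. For $c\ne0$ we obtain $\bL-1$ times the union
of all the $\langle c\rangle$, $c\in\bP^2$, which therefore lies in $\cG$. The part
$c_1+c_2\ne0$ of this union is obtained by splitting both entries of
$\langle1,-1\rangle$. The rest consists of $\sK$ and two single edges.
\endproof

\subsection{Removing crossings}

\begin{prop}\label{crossing}
The graph with four terminals and the two edges $13$ and $24$ has its class in $\cP$.
\end{prop}

\proof
Name the terminals $(o,b,o',c)$, and complete $x_{\rm in},x_{\rm out}$ to coordinates
on $V_4$ by $y=v_{o'}-v_o$ and $j=i_{o'}$. Then
\[
\omega=\det(x_{\rm in},x'_{\rm in})-\det(x_{\rm out},x'_{\rm out})+yj'-y'j .
\]
To an element $(g,\theta)$ of the group $\SL_2\ltimes\A^2$ we attach the affine line
of boxes
\begin{equation}\label{Jbox}
x_{\rm in}=g\,x_{\rm out}+j\,\theta,\qquad y=\det(\theta,x_{\rm in})+t\,j,
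\qquad t\in\A^1 .
\end{equation}
These are all the Lagrangians whose image in the coordinates
$(x_{\rm in},x_{\rm out},j)$ is the subspace given by the first equation. Let $\cJ$ be
the set of classes in $\cM(\SL_2\ltimes\A^2)$ whose associated class of boxes lies in
$\cP$. Attaching plain boxes shows that $\cJ$ is stable under left and right
multiplication by $\cA$. The two crossing edges correspond to $U^+$, so we must show
that $U^+\in\cJ$.

Let $M$ and $N$ be the classes of the groups of translations $\theta=(m,0)$ and
$\theta=(0,n)$. The class $MN$ of all translations commutes with $\cA$.

{\em Step 1: $N$, $MNU^+$, and $MNU^-$ lie in $\cJ$.} For $g=1$ and $\theta=(0,n)$, the
equations \eqref{Jbox} read
\[
v_b=v_c,\qquad -i_o=(1+n)j,\qquad v_{o'}-v_b=(1+n)(v_o-v_b)+tj .
\]
For $n\ne-1$ this is the transverse box of $B^+$, rotated so that its wire is $bc$.
For $n=-1$ it is a wire $bc$ joined to $o'$ by an edge. Hence $N\in\cJ$. Attaching the
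two edges of $\sC$ as legs at the adjacent terminals $b$ and $o'$ multiplies on the
left by $\bL\,MU^+$. Thus $MU^+N=MNU^+$ lies in $\cJ$, and so does $MNU^-$ by
Lemma~\ref{ideals}.

{\em Step 2: $(\bL-M)U^+\in\cJ$.} An element of $U^+$ sends $(0,n)$ to $(sn,n)$, with
$s\in\A^1$. Separating the cases $n\ne0$ and $n=0$, and arguing in the same way for
$U^-$, we find
\begin{equation}\label{UNU}
U^+NU^+=(MN-M+\bL)\,U^+,\qquad U^-MU^-=(MN-N+\bL)\,U^- .
\end{equation}
The first identity and Step~1 give the claim.

{\em Step 3: $\bL-M\in\cJ$.} Consider boxes with $i_b+i_c=0$, and set $V=v_b-v_c$ and
$I=i_b$. Define two kinds of affine lines of such boxes, with parameter $t$:
\begin{align*}
(s,m):&\quad V=sI+mj, & y&=mI+tj,\\
[\gamma,n]:&\quad I=\gamma V+nj, & y&=-nV+tj.
\end{align*}
The first are the boxes attached to the elements of $MU^+$, and $(s,m)=[1/s,-m/s]$
for $s\ne0$. Let $\nu=\bL\,[\{0\}]-[\A^1]\in\cM(\A^1)$. This class is invariant under
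scaling, has total class zero, and satisfies $\nu*\nu=\bL\,\nu$ under additive
convolution. Weighting $m$ and $n$ by $\nu$, let $\Phi_\infty$ be the class of the
$(0,m)$, let $\Phi_0$ be that of the $[0,n]$, and let $\Phi$ be that of the
$[\gamma,n]$ with $\gamma\in\Gm$. Step~2 says that $f=\Phi+\Phi_\infty$ lies in $\cP$,
and we want to show that $\Phi_\infty$ does.

Denote by $\|$ the planar operation in which two boxes share the terminals $b$ and
$c$, while $o'$ of the first is joined to $o$ of the second at an inner node. Then
$V$ and $j$ are common to the two boxes, and $I$ and $y$ add. Hence
\[
[\gamma,n]\,\|\,[\gamma',n']=\bL\,[\gamma+\gamma',n+n'],\qquad
(0,m)\,\|\,[\gamma,n]=[\gamma,n]\,\|\,(0,m)=\bL\,(0,m).
\]
The last expression does not depend on $n$, so the products of $\Phi_\infty$ with
$\Phi$ and $\Phi_0$ vanish. The network $(0,m)\,\|\,(0,m')$ is not regular if $m=m'$,
since a current can circulate through the two boxes with boundary value zero. If
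$m\ne m'$ it is regular, and its response is the wire $bc$ with $o$ and $o'$ isolated.
Therefore $\Phi_\infty\|\Phi_\infty\in\cP$. Setting
$\Phi'=(\bL-2)\Phi+(\bL-1)\Phi_0$, we get
\[
f\,\|\,f=\bL^2\,\Phi'+\Phi_\infty\|\Phi_\infty,\qquad
\Phi'\,\|\,f=\bL^2\big((\bL-2)\Phi'+(\bL-1)\Phi\big).
\]
It follows in turn that $\Phi'$, $\Phi$, and $\Phi_\infty=f-\Phi$ lie in $\cP$.

{\em Step 4.} By the second identity in \eqref{UNU},
\[
U^-(\bL-M)U^-=\bL(\bL-1)\,U^--MNU^-+NU^- .
\]
Steps 1 and 3 now give $U^-\in\cJ$, and Lemma~\ref{ideals} gives $U^+\in\cJ$.
\endproof

\begin{cor}\label{GP}
We have $\cG=\cP$. In particular, $\cG$ is stable under duality and contains the
isolated box of the identity matrix.
\end{cor}

\proof
Draw a graph in the disc with transverse crossings, and subdivide its edges so that
each is crossed at most once. This multiplies its class by a power of $\bL$.
Proposition~\ref{crossing} then gives $\cG\subset\cP$, and Lemma~\ref{PinG} gives the
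converse. The isolated box of the identity is dual to the transverse box of the
identity, which consists of two crossing wires.
\endproof

\subsection{Lowering the valence}

We first reduce all valences to four, and then to three.

\begin{lem}\label{tee}
Let $\sT$ be the network with terminals $b,c,o$ made of a wire $bc$ and an edge $bo$.
Then $\sT$ lies in the $R_0$-span $\cD$ of the plane graphs in which $b$ and $c$ have
valence at most two, $o$ at most one, and the inner vertices at most three.
\end{lem}

\proof
To a point $(r,r')\in\A^2$ we attach the resistance forms
$r\,i_b^2+r'\,i_c^2+t\,i_o^2$, with $t\in\A^1$. The origin gives $\sT$ and the whole
plane gives $\sY\in\cD$. Let $\Delta$ be the class given by the line $r+r'=0$.

Take a triangle with vertices $b,c$ and a third vertex joined to $o$ by a leg. Let
$t_0$ be the resistance of the side $bc$, and $t_1,t_2$ those of the other sides at $b$
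and $c$. By \eqref{polygon}, the locus $T=0$ contributes a combination of $\sX$, the
edge $bc$, and the wire $bc$, all of which lie in $\cD$. The locus $T\ne0$ maps to the
plane by $(r,r')=(t_0t_1,t_0t_2)/T$. Over a nonzero point, the fiber consists of the
projective points $(1:\kappa r:\kappa r')$ with $\kappa\ne0$ and
$1+\kappa(r+r')\ne0$. Its class is $\bL-2$ if $r+r'\ne0$, and $\bL-1$ otherwise. The
fiber over the origin has class $\bL^2-1$. Hence
\[
(\bL-2)\,\sY+\Delta+\bL(\bL-1)\,\sT\in\cD .
\]

Next add an edge $bc$ of resistance $s$ to the family $\langle\xi,1-\xi,-1\rangle$,
$\xi\in\A^1$. This edge carries the current $(1-\xi)i_b-\xi i_c$, whose square is
$(1-\xi)i_b^2+\xi\,i_c^2$ modulo $i_o^2$. Thus $(r,r')=s\,(1-\xi,\xi)$, and we get
$\sY-\Delta+\bL\,\sT\in\cD$. Adding the two relations gives $\bL^2\,\sT\in\cD$.
\endproof

\begin{prop}\label{star}
The class $\sS$ of the star with four edges lies in $\cT$.
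\end{prop}

\proof
Place the terminals $1,2$ on the left and $4,3$ on the right, and set $x=i_1$,
$x'=-i_4$, and $j=i_1+i_2$. We multiply classes by joining the right terminals of one
to the left terminals of the next, and dividing by $\bL^2$. Let $\sI$ consist of the
edges $14$ and $23$, and $\sigma$ of the edges $13$ and $24$. Let $\sA$ be the graph
obtained from $\sI$ by joining the midpoints of its two edges by a rung. On all the
classes below $\sI$ acts as the identity, and we write it as $1$. Directly from the
graphs we have
\[
\sigma^2=1,\qquad \sigma\sA=\sA\sigma,\qquad \sigma\sS=\sS .
\]

Let $\zeta$ be the operation of adding $\alpha j^2$ to the resistance form, with a new
parameter $\alpha\in\A^1$. It raises both left potentials by $\alpha j$. Since $j$ is
the same in all factors of a product, $\zeta$ commutes with multiplication on either
side. We have $\zeta^2=\bL\zeta$, and $\zeta\sI$ is a rotation of $\sC$. We write
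$\equiv$ for equality after applying $\bL-\zeta$. A family which is stable under adding
multiples of $j^2$ is then $\equiv0$.

The class $\sA^2$ is that of a square with four legs. We compute it by
\eqref{polygon}, with $(h_1,\dots,h_4)=(0,x,j,x')$. The legs add an arbitrary element of
the span $D$ of $x^2$, $(j-x)^2$, $x'^2$, $(j-x')^2$. Modulo $D$, every symmetric form is
uniquely $\alpha j^2+\beta(x-x')^2$, and $(j-x-x')^2$ has coordinates $(-1,-1)$. In the
plane $(\alpha,\beta)$, the origin therefore gives $\sS$, the line $\alpha=0$ gives
$\sA$, and the line $\alpha=\beta$ gives $\sigma\sA$. The line $\beta=0$ and the whole
plane are $\equiv0$.

For $T\ne0$ we have $(\alpha,\beta)=(t_1t_3,\,t_2t_4)/T$. The fibers have the following
classes:
\[
\begin{array}{ll}
(\bL-1)^2-(\bL-3) & \text{if }\alpha\beta\ne0,\ \alpha\ne\beta,\\
(\bL-2)^2 & \text{if }\alpha=\beta\ne0,\\
2(\bL-1)^2-(\bL-2)\quad & \text{if exactly one of $\alpha,\beta$ vanishes},\\
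4(\bL-1)^2 & \text{at the origin}.
\end{array}
\]
In the first two cases the fiber consists of the points $(1:p:pq:\kappa q)$ of $\bP^3$,
where $\kappa=\beta/\alpha$, with $p,q\in\Gm$ and $1+p+q(p+\kappa)\ne0$. The last two
follow by listing the vanishing coordinates. Relative to the generic fiber, the
axes have an excess of $\bL(\bL-2)$, the diagonal has an excess of $-\bL$, and there
remains an excess of $\bL^2$ at the origin. So the locus $T\ne0$ contributes a class
\[
\equiv\ \bL(\bL-2)\,\sA-\bL\,\sigma\sA+\bL^2\,\sS .
\]

For $T=0$ the currents lie in the plane $t_2x+t_3j+t_4x'=0$. If three of the four leg
currents are pairwise independent on this plane, then $D$ restricts onto all
symmetric forms, and the contribution is $\equiv0$. Otherwise the leg currents, which
have sum zero, form two opposite pairs. There are three such planes. The plane $j=0$
contributes $\equiv0$. The plane $x=x'$ comes from $t=\lambda(0,1,0,-1)$, with
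$\lambda\in\Gm$, and contributes $\bL^2(\bL-1)\,\sI$. The plane $x+x'=j$ comes from
$t=\lambda(1,-1,1,-1)$, for which the form is $\lambda j^2$ modulo $D$, and it
contributes $\bL^2(\zeta-1)\sigma\equiv-\bL^2\sigma$.

With $a=\bL^{-1}\sA$, we have shown that
$a^2\equiv(\bL-2)a-\sigma a+\sS+(\bL-1)-\sigma$, that is,
\begin{equation}\label{ladder}
(a+1)(a-\bL+1+\sigma)\equiv\sS .
\end{equation}

The product $\sA\sS$ is the part $t_4=0$ of the same family. For $T\ne0$ we then have
$\beta=0$, with fibers of class $(\bL-1)^2$ over $\alpha\ne0$ and $(2\bL-1)(\bL-1)$ over
$\alpha=0$. For $T=0$ the planes $x=x'$ and $x+x'=j$ do not occur. Hence
$a\sS\equiv(\bL-1)\sS$. Multiplying \eqref{ladder} on the left by $a-\bL+1-\sigma$ now
eliminates $\sigma$, and gives $(a+1)(a-\bL)(a-\bL+2)\equiv-\sS$. In other words,
\[
\bL\,\sS=\zeta\sS-(\bL\,\sI-\zeta\sI)\,(a+1)(a-\bL)(a-\bL+2).
\]
Here $\zeta\sS$ is a plane tree with two trivalent vertices, the powers of $\sA$ are
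ladders, and $\zeta\sI\in\cT$ by Lemma~\ref{XKC}.
\endproof

\begin{thm}\label{planarthm}
Let $H$ be a graph with $k$ terminals. There are finitely many $c_a\in R$ and plane
graphs $H_a$, with inner vertices of valence at most three and terminals of valence
at most two, such that $\mu(H)=\sum c_a\,\mu(H_a)$. Consequently, for every graph
$\Gamma$ with $k$ terminals,
\[
\bU(\Gamma\cup H)=\sum_a c_a\,\bU(\Gamma\cup H_a)
\qquad\text{in } K_0(\cV_\Z)\otimes R .
\]
\end{thm}

\proof
By Corollary~\ref{GP} we may assume that $H$ is a plane graph. Replace each vertex of
valence $m>0$ by a chain of $m$ copies of $\sT$, in which $c$ of each copy is $b$ of the
next, and attach the old edges in order to the terminals $o$. If the vertex is a
terminal, it becomes one end of the chain. This multiplies the class by $\bL^m$.
Lemma~\ref{tee} then gives a combination of plane graphs with inner vertices of
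valence at most four and terminals of valence at most two. Subdivide the edges, and
apply Proposition~\ref{star} at each vertex of valence four. The last claim follows
from \eqref{gluing}.
\endproof

\section{Universal deletion-contraction relation}\label{UnivSec}

We now determine $\cG_k$ completely. In this section the coefficients are in $R_0$
unless we say otherwise.

\subsection{Imposing equations}

We give the first terminal potential zero, so that $V_{n+1}=\A^n\times\A^n$. The space
$\Sym_n$ of symmetric matrices is the open set of $\LG_{n+1}$ consisting of the boxes
$i=Sv$. Attaching two such boxes to the same terminals adds their matrices.

The isolated box of the identity lies in $\cG$ by Corollary~\ref{GP}. Attached to
three existing nodes $o,b,o'$ and a new node $c$, it forces $v_c=v_b-v_o+v_{o'}$. It
also transfers a current drawn at $c$ to the nodes $b,o,o'$, with coefficients
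$1,-1,1$. Both the new potential and the new current are determined by the rest of
the state. By repeating this, we can attach any box to potentials $Av$, where $A$ is
an integer matrix, its currents being transferred by the transpose $A^t$. On
symmetric matrices this is the operation $S\mapsto A^tSA$.

In the same way, if a node has potential $z$, the plain box of $B^-$ creates a node
with potential $\xi z$, where $\xi\in\Gm$ is a new parameter. It also adds a
conductance $\gamma z^2$, with $\gamma\in\A^1$. The case $\xi=0$ is given by $\sW$ and
$\sE^*$, so we may let $\xi$ range over $\A^1$. All these operations preserve $\cG$.

Let $u\in V_{n+2}$ be the vector with potential $1$ at the last terminal, and with all
other potentials and all currents zero. Then $u^\perp/u=V_{n+1}$. Let $\res$ be the
operation which restricts a family to the locus $u\in\Lambda$ and replaces $\Lambda$ by
$\Lambda/u$. This is precisely the locus which is lost when the last terminal becomes
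an inner node.

\begin{lem}\label{reslem}
The operation $\res$ maps $\cG_{n+2}$ into $\cG_{n+1}$.
\end{lem}

\proof
The Lagrangians containing a hyperplane $P$ of $\Lambda$ form the pencil
$\bP(P^\perp/P)$. Let $\fh$ be the operation which replaces $\Lambda$ by the family of all
the Lagrangians meeting it in a hyperplane. We first show that $\fh$ preserves
$\cG_{n+1}$ for every $n$.

Take terminals with potentials $v'$, and an inner node with potential $z$. Attach
$\Lambda$ to the potentials $v=v'-z\xi$, and use \eqref{Pbox} to add the conductance form
$\gamma z^2+z\odot(\eta\cdot v')$. Here $\xi,\eta\in\A^n$ and $\gamma\in\A^1$ are
parameters; repeated terms in $z^2$ only contribute a power of $\bL$, which we
discard. Set $\theta=(\xi,\eta)\in V_{n+1}$ and $\gamma'=\gamma+\eta\cdot\xi$. The states
are the pairs $(p,z)$ with
\[
p\in\Lambda,\qquad \omega(p,\theta)+\gamma'z=0,
\]
and the boundary value is $p+z\theta$. If $\theta\in\Lambda$, the network is regular
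exactly when $\gamma'\ne0$, and its response is $\Lambda$. If $\theta\notin\Lambda$, it is
always regular. As $\gamma'$ varies, its response then runs once through the members
other than $\Lambda$ of the pencil of $P=\Lambda\cap\theta^\perp$. A given $P$ arises for
$\theta\in P^\perp\sm\Lambda$. The value of the network is thus $\bL^n(\bL-1)(1+\fh)$
applied to $\Lambda$, and $\fh$ preserves $\cG$.

Let $\red$ be the operation of making the last terminal an inner node. It discards
the locus $u\in\Lambda$, and elsewhere it replaces $\Lambda$ by the image $\Lambda'$ of
$P_0=\Lambda\cap u^\perp$ in $u^\perp/u$. The lemma follows from the identity
\begin{equation}\label{commutator}
\red\circ\fh=\bL^{n+1}\,\res+(\bL\,\fh+\bL-1)\circ\red ,
\end{equation}
which we check on a Lagrangian $\Lambda$ of dimension $n+1$.

Suppose $u\in\Lambda$. Only the hyperplanes $P$ not containing $u$ contribute to the left
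side, and they form an affine space $\A^n$. Each gives an affine line of Lagrangians,
all of which reduce to $\Lambda/u$.

Suppose $u\notin\Lambda$. In the pencil of $P_0$ we must omit $\Lambda$ and the span of
$P_0$ and $u$. The other members reduce to $\Lambda'$, which gives the term $\bL-1$. A
hyperplane $P\ne P_0$ meets $P_0\cong\Lambda'$ in a hyperplane $P'$, and each $P'$ comes
from an affine line of $P$'s. Since $u\notin P^\perp$, reduction identifies the pencil of
$P$ with the pencil of $P'$ in $u^\perp/u$, taking $\Lambda$ to $\Lambda'$. This gives the
term $\bL\,\fh$.
\endproof

\begin{lem}\label{testlem}
Let $y\mapsto S_y$ be a family $Y\to\Sym_n$ whose class lies in $\cG$. Let
$p,p'\in\Z^n$, and let $Q$ be a direct summand of $\Z^n$. Then the family
\[
\{(y,\xi)\in Y\times\A^1 : S_y(p+\xi p',\,Q)=0\}\longrightarrow\Sym_n,
\qquad (y,\xi)\mapsto S_y ,
\]
has its class in $\cG$.
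\end{lem}

\proof
Add a terminal with potential $z$, and substitute $v+z(p+\xi p')$ for $v$ in $S_y$. Then
add $\gamma z^2+z\odot(\eta\cdot v)$, where $\gamma\in\A^1$ and $\eta$ ranges over the
annihilator of $Q$. The annihilator has an integer basis, so by \eqref{Pbox} the
resulting family in $\Sym_{n+1}$ lies in $\cG$. Its last row is
\[
\big(S_y(p+\xi p',\,\cdot\,)+\eta,\ \ S_y(p+\xi p',\,p+\xi p')+\gamma\big).
\]
It vanishes for exactly one $(\eta,\gamma)$ if $S_y(p+\xi p',Q)=0$, and for none otherwise.
Now apply $\res$, which imposes the vanishing of the last row and deletes it.
\endproof

\subsection{The span of graph classes}

\begin{prop}\label{span}
For every $k\ge1$, the module $\cG_k$ is the $R_0$-span of all the homogeneous families
over $\LG_k$.
\end{prop}

\proof
Each $\mu(\Gamma)$ is homogeneous. For the converse we show that, for any morphism
$\varphi:Y\to\LG_k$, the family
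\begin{equation}\label{cone}
\Gm\times Y\to\LG_k,\qquad(\lambda,y)\mapsto\lambda\cdot\varphi(y),
\end{equation}
lies in $\cG$. This suffices, because for homogeneous $Y$ the automorphism
$(\lambda,y)\mapsto(\lambda,\lambda y)$ shows that \eqref{cone} has class $(\bL-1)[Y]$.

We begin with diagonal matrices. Call a scheme with a list of functions
$\lambda_1,\dots,\lambda_n$ {\em realizable} if the family
${\rm diag}(\lambda_1,\dots,\lambda_n)$ lies in $\cG$. This property is preserved by the
following operations.
\begin{itemize}
\item Adjoining a free coordinate in $\A^1$ or in $\Gm$: use $\sE^*$ or $\sE-\sW$.
\item Dropping a function from the list: set the corresponding potential to zero.
\item Imposing an equation $\sum p_a\lambda_a=0$ with $p\in\Z^n$: use
Lemma~\ref{testlem} with $p'=0$ and $Q=\Z(1,\dots,1)$, and divide by $\bL$. Together
with the first operation, this allows us to repeat a function in the list.
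\item Imposing $\lambda_1\lambda_4=\lambda_2\lambda_3$, when $\lambda_1$ is invertible: use
Lemma~\ref{testlem} with $p=e_2+e_4$, $p'=e_1+e_3$, and $Q$ spanned by $e_1+e_2$ and
$e_3+e_4$, where the $e_a$ are the standard basis vectors. The equations are
$\lambda_2+\xi\lambda_1=\lambda_4+\xi\lambda_3=0$, and they determine $\xi$.
\end{itemize}
Let $Y$ be affine, with regular functions $f_1,\dots,f_m$. Its ring has a finite
presentation with generators $x_a$ that include the $f$'s, and with relations that are
either affine linear over $\Z$ or of the form $x_ax_b=x_c$. In the coordinates $\lambda$
and $\lambda_a=\lambda x_a$ on $\Gm\times Y$, these become homogeneous linear equations
and equations $\lambda\lambda_c=\lambda_a\lambda_b$. Hence $\Gm\times Y$, with the functions
$\lambda f_1,\dots,\lambda f_m$, is realizable.

Every morphism $Y\to\Sym_n$ can be written as $\sum f_a\,l_a^2$, where the $l_a$ are the
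coordinates and their pairwise sums. Substituting these integer linear forms in the
diagonal family proves the claim for affine $Y$ mapping to $\Sym_n$.

In general, stratify $Y$ into reduced affine pieces on which the space of potentials
of $\varphi(y)$ is the kernel of a matrix $C(y)$ of full row rank $m$, and the
conductance form is the restriction of a symmetric matrix $S(y)$. On each piece, the
family
\[
\lambda\begin{pmatrix}S(y)&C(y)^t\\ C(y)&0\end{pmatrix}
\]
lies in $\cG$. Make its last $m$ terminals inner nodes, with potentials $w$. The
equations become $Cv=0$ and $i=\lambda(Sv+C^tw)$. This network is regular because $C^t$ is
injective, and its response is $\lambda\cdot\varphi(y)$.
\endproof

\subsection{Deletion--contraction for several edges}

The pairing in \eqref{gluing} tests whether two boxes are transverse. The next lemma
converts it into a test for equality.

\begin{lem}\label{inversion}
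Let $d=k-1$, and let $\varphi:Z\to\LG_k$ be a family. For $0\le j\le d$, let $Z_j$ be the
scheme of triples $(z,Q,\Lambda')$, where $\Lambda'$ is a Lagrangian and
$Q\subset\varphi(z)\cap\Lambda'$ has dimension $j$. Map $Z_j$ to $\LG_k$ by
$\overline{\Lambda'}$. Then, for every family $Y\to\LG_k$,
\[
\bL^{d(d+1)/2}\,[Y\times_{\LG_k}Z]=\sum_{j=0}^d(-\bL)^j\,\langle Y,Z_j\rangle .
\]
If $Z$ is homogeneous, so are the $Z_j$.
\end{lem}

\proof
We compare fibers over a point $(y,z)$ of $Y\times Z$. Let $\Lambda$ be the box of $y$, and
let $m$ be the codimension of $\Lambda\cap\varphi(z)$ in $\varphi(z)$. If $\Lambda'$ is
transverse to $\Lambda$ then $Q\cap\Lambda=0$. Such subspaces $Q\subset\varphi(z)$ have class
$\bL^{(d-m)j}\binom mj_\bL$. Given $Q$, the possible $\Lambda'$ correspond to the
Lagrangians of $Q^\perp/Q$ transverse to the reduction of $\Lambda$. These form an affine
space of dimension $(d-j)(d-j+1)/2$. After division by $\bL^{d(d+1)/2}$, the fiber of the
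right side is therefore
\[
\sum_j(-1)^j\,\bL^{j(j-1)/2}\,\bL^{(1-m)j}\binom mj_\bL
=\prod_{s=0}^{m-1}\big(1-\bL^{s+1-m}\big),
\]
by the $q$-binomial theorem. This is $1$ for $m=0$ and $0$ for $m>0$. For the last claim,
let $\Gm$ act on all three entries of a triple.
\endproof

\begin{thm}\label{mainthm}
Let $k\ge1$, and let $Z\to\LG_k$ be a homogeneous family.
\begin{enumerate}
\item There are finitely many graphs $H_a$ with $k$ terminals, and $c_a\in R_0$, such that
for every graph $\Gamma$ with $k$ terminals
\begin{equation}\label{mainformula}
[\Gamma^\circ\times_{\LG_k}Z]=\sum_a c_a\,\bU(\Gamma\cup H_a)
\qquad\text{in } K_0(\cV_\Z)\otimes R_0 .
\end{equation}
\item With $R$ in place of $R_0$, the $H_a$ can be chosen to be plane graphs with inner
vertices of valence at most three and terminals of valence at most two.
\end{enumerate}
Conversely, each function $\Gamma\mapsto\bU(\Gamma\cup H)$ is the left side of
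\eqref{mainformula} for some homogeneous $Z$.
\end{thm}

\proof
By Proposition~\ref{span}, the class $\bL^{-d(d+1)/2}\sum(-\bL)^j[Z_j]$ can be written as
$\sum c_a\,\mu(H_a)$. Lemma~\ref{inversion} gives
\begin{equation}\label{anyY}
[Y\times_{\LG_k}Z]=\sum_a c_a\,\langle Y,\mu(H_a)\rangle
\end{equation}
for every family $Y$. Taking $Y=\Gamma^\circ$ and using \eqref{gluing} proves (1), and
Theorem~\ref{planarthm} gives (2). For the converse, take for $Z$ the open set of
$\LG_k\times H^\circ$ where $\overline\Lambda$ is transverse to the response of $H$.
\endproof

Since the argument rests on one identity over $\LG_k$, the relation holds in
$K_0(\cV_\Z)$ itself after multiplication by a power of $\bL(\bL-1)$, or of
$\bL(\bL-1)(\bL-2)$ in case (2), which does not depend on $\Gamma$.

We now return to deletion and contraction. Let $\Gamma$ have $n$ edges, among which
$e_1,\dots,e_r$ are distinct and oriented. Write
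\[
\Psi_\Gamma=\sum_{S\subset\{1,\dots,r\}}\Psi_S\,\prod_{a\in S}t_{e_a},
\]
and let $\widehat X_{\Gamma\sm S/S^c}\subset\A^{n-r}$ be the zero locus of $\Psi_S$. Thus
$\Psi_S$ is the polynomial of the minor $\Gamma\sm S/S^c$, or zero if the contracted edges
contain a cycle. For a graph $H$ with $2r$ terminals, let $\Gamma[H]$ be obtained by
deleting $e_1,\dots,e_r$ and attaching the terminals $2a-1$ and $2a$ of $H$ to the two
ends of $e_a$.

\begin{cor}\label{edgescor}
Let $\cS$ be a nonempty collection of subsets of $\{1,\dots,r\}$. There are graphs $H_a$
and coefficients $c_a\in R_0$, depending only on $r$ and $\cS$, such that
\eqref{introformula} holds for every graph $\Gamma$ and every choice of $e_1,\dots,e_r$.
Over $R$, the $H_a$ can be chosen as in Theorem~\ref{mainthm}\,(2).
\end{cor}

\proof
Delete the $r$ edges, and join each of their $2r$ ends by a wire to a new terminal. Let
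$Y\subset\A^{n-r}$ be the regular locus of this family of networks. The wires form a
forest, and contracting them gives $\langle Y,\mu(H)\rangle=\bU(\Gamma[H])$. Let
$\Lambda_S$ be the box which puts $\sO$ in place of $e_a$ for $a\in S$, and $\sW$ for
$a\notin S$. By Lemma~\ref{netlem}, we have $\Psi_S(t)\ne0$ exactly when $t\in Y$ and the
response at $t$ is transverse to $\Lambda_S=\overline{\Lambda_S}$. The $\Lambda_S$ are fixed
by $\Gm$. Hence the open set $Z$ of boxes transverse to at least one $\Lambda_S$,
$S\in\cS$, is homogeneous, and we apply \eqref{anyY}.
\endproof

For $r=1$, with both subsets in $\cS$, we have $Z=\LG_2=\bP^1$. The boxes transverse to a
given one form an affine line, and $[\LG_2]=\sE+\sO$. Thus
$\bL\,[Y]=\langle Y,\sE\rangle+\langle Y,\sO\rangle$, which is \eqref{AMformula}.

\begin{cor}\label{cubiccor}
The classes $\bU(\Gamma)$ of connected planar graphs of valence at most three span
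$K_0(\cV_\Z)\otimes R$ as an $R$-module.
\end{cor}

\proof
In Theorem~\ref{mainthm}\,(2) take $k=1$, let $\Gamma$ be a single vertex, and let $Z$ be
any scheme, with the trivial action.
\endproof

The bound on the valence cannot be lowered, since paths and cycles have classes in
$\Z[\bL]$.

\section{Denominators and recursions}\label{SharpSec}

Theorem~\ref{mainthm} also shows that local relations are detected by responses. For a
prime $p$, let $\mu_p(H)$ be the function on $\LG_k(\F_p)$ which counts the $\F_p$-points
in the fibers of $H^\circ\to\LG_k$. Let $\bU_p$ be the number of $\F_p$-points of $\bU$.

\begin{lem}\label{detect}
If $c_a\in\Q$ and $\sum c_a\,\bU_p(\Gamma\cup H_a)=0$ for all $\Gamma$, then
$\sum c_a\,\mu_p(H_a)=0$.
\end{lem}

\proof
For $\Lambda\in\LG_k(\F_p)$, let $Z$ be $\Gm$ over $\F_p$, mapping to $\LG_k$ by
$\lambda\mapsto\lambda\cdot\Lambda$. Then $H^\circ\times_{\LG_k}Z$ has
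$(p-1)\,\mu_p(H)(\Lambda)$ points over $\F_p$. By Theorem~\ref{mainthm}\,(1), this is a
rational combination, independent of $H$, of numbers $\bU_p(\Gamma\cup H)$.
\endproof

\subsection{The denominators are necessary}

\begin{prop}\label{sharp}
Let $R'$ be a localization of $\Z[\bL]$. If Theorem~\ref{mainthm}\,(1) holds with $R'$ in
place of $R_0$, then $\bL$ and $\bL-1$ are invertible in $R'$. If it holds with plane
graphs $H_a$, of any valence, then so is $\bL-2$.
\end{prop}

\proof
If $\bL-m$ is not invertible in $R'$, for an integer $m$, then $\bL\mapsto m$ defines a
homomorphism $R'\to\Q$. For $m=0$ or $1$, the Hodge--Deligne polynomial of the complex
fiber then gives a homomorphism
\[
K_0(\cV_\Z)\otimes R'\to\Q[x,y]/(xy-m).
\]
Every $\bU(\Gamma)$ maps to a constant. For $m=0$ this is because $\bU(\Gamma)$ is congruent
to $0$ or $\pm1$ modulo $\bL$ (\cite{AM2}, Theorem~3.2). For $m=1$ it is because
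$\bU(\Gamma)$ is divisible by $\bL-1$ unless $\Gamma$ is a tree. An elliptic curve maps to
$1-x-y+m$, which is not constant. This contradicts the case $k=1$ of the theorem.

Now let $m=2$, and let $\Lambda_\times$ be the box made of the two wires $13$ and $24$. By
\eqref{doubling} it is a $\Z[\bL^{\pm1}]$-combination of graphs. Apply the planar statement
to the open set $Z$ of boxes transverse to $\Lambda_\times$, and count points over $\F_2$.
By Lemma~\ref{detect}, the characteristic function of $\Lambda_\times$ is a combination of
functions $\mu_2(H_a)$ with $H_a$ plane. Hence $\Lambda_\times$ is the response of a plane
graph with resistances in $\F_2$.

Make this graph connected by adding boxes $\sO$, and describe its states by pairs $(v,h)$
as in \S\ref{DualSec}. To each corner, where a node meets a face, assign the value $v+h$.
A box with nodes $v_1,v_2$ and faces $h_1,h_2$ imposes one of the equations
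\[
v_1=v_2,\qquad h_1=h_2,\qquad v_1+v_2=h_1+h_2 .
\]
In each case its four corners fall into two pairs with equal values. Following these
pairs from a corner on the boundary, we arrive at another corner on the boundary. Thus
two of the eight quantities $v_a+h_{a-1}$, $v_a+h_a$ agree in every state. On
$\Lambda_\times$, however, we have $v=(\alpha,\beta,\alpha,\beta)$ and
$(h_0,\dots,h_3)=(0,\gamma,\gamma+\delta,\delta)$, with $\alpha,\beta,\gamma,\delta$
arbitrary. The eight quantities are
\[
\alpha,\quad\alpha+\gamma,\quad\beta+\gamma,\quad\beta+\gamma+\delta,\quad
\alpha+\gamma+\delta,\quad\alpha+\delta,\quad\beta+\delta,\quad\beta,
\]
and these are distinct linear forms.
\endproof

The last argument concerns local relations over $\Z$. It does not decide whether $\bL-2$
has to be inverted in Corollary~\ref{cubiccor}, or over a field of characteristic zero,
and we leave these questions open.

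\subsection{Multiplying subgraphs}

Let $H^{(m)}$ consist of $m$ copies of $H$ glued along their $k$ terminals. Attaching two
boxes to the same terminals makes $\cM(\LG_k)$ into a commutative algebra, in which
$\mu(H^{(m)})=\mu(H)^m$. For $k=2$, a homogeneous family is a product over
$\Gm\subset\bP^1$. Hence $\cG_2$ is generated by $\sO$, $\sW$, and $\sE$ as a module over
$K_0(\cV_\Z)\otimes R_0$. By the Cayley--Hamilton theorem, the sequences
$\bU(\Gamma\cup H^{(m)})$ satisfy a linear recursion of order three, independent of
$\Gamma$. When $H$ is an edge, this is the recursion solved in Theorem~5.3 of \cite{AM}.

\begin{prop}\label{norec}
There is a plane graph $H$ with three terminals, of valence at most three, such that no
monic linear recursion with constant coefficients in $K_0(\cV_\Z)\otimes R$ is satisfied by
the sequences $m\mapsto\bU(\Gamma\cup H^{(m)})$ for all $\Gamma$.
\end{prop}

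\proof
Suppose that every such $H$ admits a recursion, and let $p\ge5$. By Lemma~\ref{detect},
the element $\mu_p(H)$ of the corresponding algebra of functions on $\LG_3(\F_p)$ is a root
of a monic polynomial whose degree does not depend on $p$. This algebra is commutative, so
the same is true for any fixed $R$-combination of such graphs. By Proposition~\ref{span}
and Theorem~\ref{planarthm}, it is then true for the homogeneous family
\[
\{(x,y,A,B,S) : y^2=x^3+Ax+B,\ \ S_{11}+AS_{12}+BS_{22}=0\}\longrightarrow\Sym_2 .
\]
On $\Sym_2(\F_p)$ the product is additive convolution. Hence the Fourier transform of the
counting function of this family takes a number of values which is bounded independently
of $p$. Its value at $(1,A,B)$ is $p^2$ times the number of solutions of
$y^2=x^3+Ax+B$. By Deuring's theorem \cite{De}, every integer of absolute value less than
$2\sqrt p$ is the trace of Frobenius of an elliptic curve over $\F_p$. The number of values
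is therefore unbounded, a contradiction.
\endproof

\end{document}
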